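\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}{\bf\Large Beurling's minimum principle and a Wiener test for the Hopf lemma for the $p$-Laplacian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

{\small \noindent{\bf Abstract}. We determine the sets $E$ such that a positive $p$-harmonic, or $p$-superharmonic, function which majorizes a Martin function on $E$ must majorize it everywhere. This extends to all $1<p<\infty$ the minimum principle of Beurling, Maz'ya and Dahlberg, and Lelong-Ferrand's test for minimal thinness. The same test is necessary and sufficient for the Hopf lemma at a boundary point with an exterior ball, in an otherwise arbitrary domain.}

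\section{Introduction and Main Results}

We study the quotient of a positive supersolution of the $p$-Laplace equation by a fixed positive solution, near one boundary point. The question is how large a set must be for the values of the quotient on that set to determine its infimum.

Let $u$ be positive and harmonic in the half-space $\{x_n>0\}$, with $u\ge x_n$ on a set $E$. Must $u\ge x_n$ everywhere? Beurling \cite{Be} found an explicit necessary and sufficient condition on $E$ in the plane. His \emph{minimum principle} was extended to smooth domains of $\rn$ by Maz'ya \cite{Ma} and Dahlberg \cite{Da}, and to Lipschitz domains by Ancona \cite{An}.

For superharmonic $u$, the sets for which the answer is negative are the \emph{minimally thin} sets. Lelong-Ferrand \cite{LF} characterized them by a Wiener test, which Ess\'en and Aikawa expressed through Whitney cubes, see \cite{AE}. These sets also govern the Hopf lemma for the Laplacian in a subdomain of a half-space \cite{Na}, \cite{Bu}, \cite{Ga}.

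That theory rests on integral representations and on adding solutions. Neither is available for $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$ when $p\ne2$, and closely related linear results are false: Fatou's theorem fails \cite{Wo}, and $p$-harmonic measure is not subadditive even on null sets \cite{LMW}. Boundary Harnack principles and Martin functions are known \cite{AKSZ}, \cite{LN}, \cite{Ha}, but they concern solutions that vanish on the boundary. The Hopf lemma is known under an interior Dini condition \cite{MS}, and such a condition cannot be dropped even in convex domains \cite{AN1}; see the survey \cite{AN2}. To our knowledge it has been open, for every $p\neq2$, whether Beurling's principle holds and what replaces the Wiener test. We answer both questions.\medskip

Let $n\ge2$ and $1<p<\infty$. We follow \cite{HKM} for $p$-superharmonic functions and the variational capacity $\capp$. We consider a domain $\Omega$, a boundary point $\omega$ and a function $h$ of one of three kinds.
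\begin{itemize}
\item[(M)] $\Omega$ is bounded and $C^\infty$, $\omega=0\in\partial\Omega$, and $h>0$ is $p$-harmonic in $\Omega$ and vanishes continuously on $\partial\Omega\setminus\{0\}$. This Martin function is unique up to a factor \cite{LN}.
\item[(M$_\infty$)] $\Omega=\{x_n>0\}$, $\omega=\infty$ and $h=x_n$.
\item[(R)] $\Omega$ and $\omega$ are as in (M), while $h>0$ is $p$-harmonic in $\Omega$ near $0$ and vanishes continuously on $\partial\Omega$ near $0$.
\end{itemize}
Set $d(x)=\mathrm{dist}(x,\partial\Omega)$. In case (R) the quotient $h/d$ has a finite positive limit at $0$. A \emph{neighbourhood of $\omega$} is a set $\Omega\cap\{|x|<r\}$ if $\omega=0$, and $\Omega\cap\{|x|>r\}$ if $\omega=\infty$. We write $N_1$ for the one with $r=1$.

Our first result is that Beurling's principle holds for all $p$, with a condition independent of $p$.

\begin{thm}\label{beur} Assume {\rm(M)} or {\rm(M$_\infty$)}. Let $E\subset\Omega$ and $E^*=\bigcup_{x\in E}B(x,d(x)/2)$. The following are equivalent.
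\begin{itemize}
\item[\rm(i)] Every positive $p$-harmonic function $u$ in $\Omega$ with $u\ge h$ on $E$ satisfies $u\ge h$ in $\Omega$.
\item[\rm(ii)] $\displaystyle\int_{E^*\cap N_1}|x|^{-n}\,dx=\infty$.
\end{itemize}
\end{thm}

For supersolutions, volume is replaced by capacity. Fix a Whitney covering of $\Omega$ by balls $B_i=B(x_i,d_i/8)$, $d_i=d(x_i)$, such that the balls $2B_i$ have bounded overlap.

\begin{defi} The Wiener sum of a set $E\subset\Omega$ at $\omega$ is
$$
W(E)=\sum_{x_i\in N_1}\frac{d_i^{\,p}\,\capp(E\cap B_i,2B_i)}{|x_i|^n}.
$$
\end{defi}

\begin{thm}\label{wien} Assume {\rm(M)} or {\rm(M$_\infty$)}, and let $E\subset\Omega$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Every positive $p$-superharmonic function $u$ in $\Omega$ with $u\ge h$ on $E$ satisfies $u\ge h$ in $\Omega$.
\item[\rm(ii)] $W(E)=\infty$.
\end{itemize}
\end{thm}

The same sum decides the Hopf lemma. The next theorem applies to every bounded open set $D$ with an exterior ball at $0$, since $\Omega$ can be taken to be a spherical shell.

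\begin{thm}\label{hopf} Let $\Omega$ be a bounded $C^\infty$ domain, $\omega=0\in\partial\Omega$, and let $D\subset\Omega$ be open.
\begin{itemize}
\item[\rm(a)] If $W(\Omega\setminus D)<\infty$, then every positive $p$-superharmonic function $u$ in $D\cap B(0,\rho)$ satisfies
$$\limsup_{x\to0}\frac{u(x)}{|x|}>0.$$
If in addition $D$ contains a truncated open cone with vertex $0$ and axis $e$, then $\liminf_{t\to0^+}u(te)/t>0$.
\item[\rm(b)] If $W(\Omega\setminus D)=\infty$, then every nonnegative $p$-harmonic function in $D\cap B(0,\rho)$ that vanishes on $\partial D\cap B(0,\rho)$, continuously or in the Sobolev sense, is $o(|x|)$ at $0$.
\end{itemize}
\end{thm}

Half of each of these results follows from a limit theorem, which extends theorems of Lelong-Ferrand \cite{LF}, Na\"im \cite{Na} and Ahlfors and Heins \cite{AH}. In case (R) it gives every positive supersolution a generalized normal derivative at every boundary point.

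\begin{thm}\label{lim} Assume {\rm(M)}, {\rm(M$_\infty$)} or {\rm(R)}. Suppose that in a neighbourhood of $\omega$ either
\begin{itemize}
\item[\rm(a)] $u$ is positive and $p$-superharmonic, and $m=\liminf_{x\to\omega}u/h$, or
\item[\rm(b)] $u$ is $p$-subharmonic, $0\le u\le Ch$, and $m=\limsup_{x\to\omega}u/h$.
\end{itemize}
Then there is a set $E$ with $W(E)<\infty$ such that $u(x)/h(x)\to m$ as $x\to\omega$, $x\notin E$.
\end{thm}

Capacity enters $W$ to the power one, not to the power $1/(p-1)$ of the Wiener test for boundary regularity \cite{KM}. For example, let $p<n$ and remove from a half-ball the closed balls with centres $2^{-j}e_n$ and radii $2^{-j}\varepsilon_j$, where $\varepsilon_j<1/8$. The Hopf lemma survives exactly when $\sum\varepsilon_j^{\,n-p}<\infty$, whereas the removed set is $p$-thin exactly when $\sum\varepsilon_j^{(n-p)/(p-1)}<\infty$. On the other hand, if $D=\{x_n>f(x')\}$ near $0$, with $f\ge0$ Lipschitz and $f(0)=0$, the test reduces for all $p$ to Burdzy's condition $\int_{|x'|<1}f(x')|x'|^{-n}dx'<\infty$. We do not treat nonsmooth ambient domains $\Omega$.\medskip

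The proofs exploit the equation satisfied by $\log(u/h)$, which comes from Picone's identity \cite{AlH}. As in \cite{LN}, we linearize at a solution whose gradient does not vanish. We test with a product of powers of $u$ and $h$ and a cut-off that approaches the boundary; test functions of this form, with $d$ in place of $h$, were used for linear equations by Sirakov \cite{S2}. We include one more factor, a solution of the linearized equation for the quotient. It cancels the linear term, while a large power of $h/u$ absorbs the nonlinear remainder. The result is an energy bound that is summable over all scales. The case $m=0$ needs an extra logarithmic gain. For the converse statements we prove that a perturbation of $h$ with small Wiener sum stays small at every scale.

\section{Proofs}

Constants, including those in $\lesssim$ and $\asymp$, may depend on $n,p,\Omega,h$ and the covering. If $\omega=0$, let $e_n$ be the inner normal at $0$ and $r_j=2^{-j}$. If $\omega=\infty$, let $r_j=2^j$. The index $j$ is always large. We write
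$$
\Omega(s,t)=\Omega\cap\{s<|x|<t\},\qquad S_r=\Omega\cap\{|x|=r\},\qquad d\nu=|x|^{-n}dx,
$$
$$
A_j(\Lambda)=\Omega(r_j/\Lambda,\Lambda r_j),\qquad A_j=A_j(2),\qquad A_j'=A_j(4).
$$
For fixed $\Lambda$ the sets $r_j^{-1}A_j(\Lambda)$ are uniformly Lipschitz domains. Every ball $2B_i$ near $\omega$ lies in some $A_j$. Let $W_j(E)$ be the part of $W(E)$ coming from the balls with $2B_i\subset A_j$.

Set $a(\xi)=|\xi|^{p-2}\xi$, $\cA=Da(\nabla h)$, $H_j=h(r_je_n)/r_j$ and $Q_j=r_j^nH_j^p$. The next two lemmas are proved in the Appendix. The second is a form of the boundary weak Harnack inequality of \cite{S1}.

\begin{lem}\label{ref} The ratio $Q_{j+1}/Q_j$ tends to a positive limit different from $1$, and
\begin{equation}\label{h}
h\asymp H_jd,\qquad|\nabla h|\asymp H_j,\qquad|D^2h|\lesssim H_j/r_j\qquad\mbox{in }A_j.
\end{equation}
In a neighbourhood of $\omega$ there is a function $\tau$ such that
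\begin{equation}\label{tau}
\dv(h^2\cA\nabla\tau)=0,\qquad|\nabla\tau|\lesssim\tau/|x|,\qquad\tau\asymp1/Q_j\ \mbox{ in }A_j.
\end{equation}
\end{lem}

\begin{lem}\label{wh} Let $\Lambda\ge2$, $\alpha,t>0$ and $\lambda\in\mathbb R$. Suppose that $u$ is $p$-superharmonic and $w=u-\lambda h\ge0$ in $A_j(2\Lambda)$. If $w\ge th$ on a subset of $A_j(\Lambda)$ of measure at least $\alpha r_j^n$, then $w\ge c(\Lambda,\alpha)\,th$ in $A_j(\Lambda)$, with $c(\Lambda,\alpha)>0$.
\end{lem}

Let $\Psi(t)=(1+t)^{p-2}t^2$, $p_0=\min\{p,2\}$ and $q=\max\{p,2\}$. Then
\begin{equation}\label{psi}
L^{p_0}\Psi(t)\le\Psi(Lt)\le L^q\Psi(t)\qquad\mbox{for }L\ge1.
\end{equation}
For vectors $\xi\neq0$ and $\zeta$ put
$$
b=a(\xi+\zeta)-a(\xi),\qquad\cE=|\xi|^p\Psi(|\zeta|/|\xi|),
$$
$$
P=|\xi|^p+(p-1)|\xi+\zeta|^p-p\,a(\xi+\zeta)\cdot\xi.
$$
For $t,\delta>0$ we have
\begin{equation}\label{alg}
b\cdot\zeta\asymp\cE\asymp P,\qquad|\xi|\,|b-Da(\xi)\zeta|\lesssim\cE,\qquad t|\xi||b|\le\delta\cE+C_\delta|\xi|^p\Psi(t).
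\end{equation}
The first relations are the usual monotonicity and convexity inequalities. The second follows from Taylor's formula if $|\zeta|\le|\xi|/2$, and from the triangle inequality otherwise. The third is Young's inequality, since $|b||\zeta|\lesssim\cE$.

If $u=h\exp y$, we take $\xi=\nabla h$ and $\zeta=h\nabla y$. Then $\nabla u=(u/h)(\xi+\zeta)$, and for any function $\theta$,
\begin{equation}\label{id}
a(\nabla u)\cdot\nabla(\theta h^pu^{1-p})-a(\nabla h)\cdot\nabla(\theta h)=h\,b\cdot\nabla\theta-\theta P.
\end{equation}
By \eqref{h} and \eqref{tau}, $\tau|\xi|^pdx\asymp d\nu$ and $\tau\cE\,dx\asymp\Psi(d|\nabla y|)\,d\nu$. Since $d\le|x|$, \eqref{alg} also gives
\begin{equation}\label{lin}
h\,b\cdot\nabla\eta=h^2\cA\nabla y\cdot\nabla\eta+O(\tau\cE)\qquad\mbox{if }|\nabla\eta|\lesssim\tau/|x|.
\end{equation}
Sobolev functions are always taken quasicontinuous.

\begin{lem}\label{poi} Let $A=A_j(\Lambda)$, $\Lambda\ge2$. Let $f\in W^{1,p}_{\rm loc}(A)$, $0\le f\le1$, vanish on a set of measure at least $\alpha r_j^n$. Then
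$$
\int_Af^2\,d\nu+W_j(\{f=1\})\le C(\Lambda,\alpha)\int_A\Psi(d|\nabla f|)\,d\nu.
$$
\end{lem}

\noindent{\it Proof.} In a bounded Lipschitz domain $A$, the mean oscillation $\int_A|g-g_A|$ is at most $C\int_A\mathrm{dist}(x,\partial A)|\nabla g|$, see \cite{BS}. With $g=f^2$ this gives $\int_Af^2\lesssim\int_Af\,d|\nabla f|$. As $f\le1$, we have $ft\le\delta f^2+C_\delta\Psi(t)$, and the first term is estimated.

Next, test the capacity in $2B_i$ with $(2f-1)_+$ times a standard cut-off. Summing over $i$,
$$
W_j(\{f=1\})\lesssim\int_{A\cap\{f>1/2\}}\big(1+(d|\nabla f|)^p\big)\,d\nu .
$$
We conclude by $t^p\lesssim1+\Psi(t)$ and the first estimate.\fin

\subsection{Proof of Theorem \ref{lim}}

The point of the following estimate is that its constant does not depend on $t/s$.

\begin{lem}\label{ener} There are $M,C>0$ with the following property. Let $u>0$ be $p$-superharmonic or $p$-subharmonic near $\omega$, with $y=\log(u/h)$ locally bounded. Set $F=(h/u)^M$ in the first case and $F=(u/h)^M$ in the second. Then, for annuli close to $\omega$,
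$$
\int_{\Omega(s,t)}F\,\Psi(d|\nabla y|)\,d\nu\le C\sup_{\Omega(s/2,2t)}F.
$$
\end{lem}

\noindent{\it Proof.} Take a radial cut-off which equals $1$ on $\Omega(s,t)$ and vanishes outside $\Omega(s/2,2t)$. Let $\chi$ be its product with $\min\{1,(d/\delta-1)_+\}$, so that $d|\nabla\chi|\lesssim1$. We integrate \eqref{id} with $\theta=\tau\chi^qF$. The term with $a(\nabla h)$ integrates to zero, and in both cases we obtain
$$
M\int\theta\,b\cdot\zeta\le\int\theta P+\Big|\int\chi^qF\,h\,b\cdot\nabla\tau\Big|+\int\tau Fh|b||\nabla\chi^q|.
$$
By \eqref{alg} with $t=1/\chi$, and by \eqref{psi}, the last term is at most
\begin{equation}\label{err}
C\int\theta\cE+C\int_{\{\nabla\chi\ne0\}}F\,d\nu.
\end{equation}
To the middle term we apply \eqref{lin}. Since $\nabla F=\pm MF\nabla y$, the equation for $\tau$ gives
$$
\Big|\int\chi^qFh^2\cA\nabla y\cdot\nabla\tau\Big|=\frac1M\Big|\int Fh^2\cA\nabla\tau\cdot\nabla\chi^q\Big|.
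$$
So the whole right-hand side is bounded by \eqref{err}, with $C$ independent of $M\ge1$. We choose $M$ large enough to absorb $\int\theta\cE$. Finally we let $\delta\to0$, noting that $\limsup_{\delta\to0}\nu(\{\nabla\chi\ne0\})\lesssim1$.\fin

We now prove the theorem. In the rest of this subsection constants may depend on $u$ and on the level $\lambda$ below.

In case (a) let $\mu(r)=\inf_{S_r}u/h$, which is positive by Lemma \ref{wh}. The comparison principle gives
\begin{equation}\label{mu}
u\ge\min\{\mu(s),\mu(t)\}\,h\qquad\mbox{in }\Omega(s,t).
\end{equation}
Hence $\mu$ has a limit at $\omega$, and this limit is $m$. In the same way $\sup_{S_r}u/h\to m$ in case (b). There is nothing to prove if $m=\infty$ in (a), or if $m=0$ in (b).

Fix $\lambda>m$ in case (a) and replace $u$ by $\min\{u,\lambda h\}$. In case (b) fix $0<\lambda<m$ and replace $u$ by $\max\{u,\lambda h\}$. It suffices to show that $E_\lambda=\{u=\lambda h\}$ satisfies $\sum_jW_j(E_\lambda)<\infty$. Indeed, we can then take $\lambda_k\to m$ and let $E$ be the union of the parts of the $E_{\lambda_k}$ lying in neighbourhoods of $\omega$ so small that their Wiener sums are below $2^{-k}$.\medskip

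\noindent{\it The case $0<m<\infty$.} Apply Lemma \ref{wh} to $w=u-(m-\delta)h$ in case (a), and to $w=(m+\delta)h-u$ in case (b). For large $j$ we have $w\ge0$ in $A_j'$ and $\inf_{A_j}w/h\le2\delta$. So $w\le C\delta h$ on half of $A_j$. Let $\lambda'=\sqrt{\lambda m}$. If $\delta$ is small, the function
$$
f=\Big(\frac{\log(u/\lambda'h)}{\log(\lambda/\lambda')}\Big)_+
$$
vanishes on half of $A_j$. Also $0\le f\le1$, and $f=1$ on $E_\lambda$. Lemma \ref{poi} gives $W_j(E_\lambda)\lesssim\int_{A_j}\Psi(d|\nabla y|)\,d\nu$. This is summable by Lemma \ref{ener}, because $F\asymp1$.\medskip

\noindent{\it The case $m=0$ in} (a). Let $m_j=\inf_{A_j}u/h$, so $m_j\to0$. By Lemma \ref{wh}, $m_{j+1}\asymp m_j$, and $u\le C_0m_jh$ on half of $A_j$. Set
$$
y_j=\log\frac u{C_0m_jh},\qquad L_j=\log\frac\lambda{C_0m_j},\qquad I_j=\int_{A_j'\cap\{0<y_j<2\}}\Psi(d|\nabla y|)\,d\nu.
$$
On the domain of integration $F\asymp m_j^{-M}$. So Lemma \ref{ener} and \eqref{mu} yield
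\begin{equation}\label{Z}
Z_J:=2+\sum_{j_0\le j\le J}m_j^{-M}I_j\lesssim m_J^{-M}.
\end{equation}

We claim that $I_j$ also controls the energy on $A_j\cap\{y_j\ge2\}$. Lemma \ref{poi}, applied to $\min\{1,(y_j)_+/2\}$, gives $\nu(A_j'\cap\{y_j>1\})\lesssim I_j$. Let $\chi$ be the cut-off from Lemma \ref{ener} for $\Omega(s,t)=A_j$, and use $\theta=\chi^q\min\{1,(y_j-1)_+\}$ in \eqref{id}. This gives $\int\theta P\le\int h\,b\cdot\nabla\theta$. By \eqref{alg} and \eqref{psi},
$$
\int\theta\cE\lesssim\int_{A_j'\cap\{1<y_j<2\}}\cE+\int_{A_j'\cap\{y_j>1\}}|\xi|^p\lesssim Q_jI_j.
$$
Letting $\delta\to0$ in the cut-off, we get $\int_{A_j\cap\{y_j>0\}}\Psi(d|\nabla y|)\,d\nu\lesssim I_j$, as claimed.

Now apply Lemma \ref{poi} to $(y_j)_+/L_j$. By \eqref{psi}, $W_j(E_\lambda)\lesssim L_j^{-p_0}I_j$. By \eqref{Z}, for large $j$ we have $\log Z_j\lesssim L_j$ and $I_j\lesssim(Z_j-Z_{j-1})/Z_j$. Therefore
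$$
\sum_jW_j(E_\lambda)\lesssim\sum_j\frac{Z_j-Z_{j-1}}{Z_j(\log Z_j)^{p_0}}\le\int_2^\infty\frac{dZ}{Z(\log Z)^{p_0}}<\infty,
$$
since $p_0>1$. Theorem \ref{lim} is proved.\fin

\subsection{Proofs of Theorems \ref{beur}, \ref{wien} and \ref{hopf}}

The constructions rest on the following proposition. For $G\ge0$ set
$$
[G]=\int_{\Omega\cap\{G>0\}}\Big(1+\frac{|\nabla G|^p}{|\nabla h|^p}\Big)\,d\nu .
$$

\begin{prop}\label{stab} There are a neighbourhood $N_0$ of $\omega$ and constants $\delta_0,C>0$ with the following property. Let $U$ be an open subset of an annulus $\Omega(r,r')\subset N_0$, where $0<r<r'<\infty$. Let $G\ge0$ be Lipschitz in $\Omega$ and vanish outside this annulus. Assume that $[G]\le\delta_0$, and that at each point of $\Omega\setminus U$ either $G=0$ or $G=h$.

For $\sigma=\pm1$, let $v$ be $p$-harmonic in $U$ with $v-(h+\sigma G)\in W^{1,p}_0(U)$, extended by $h+\sigma G$. Then for all $j$,
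\begin{equation}\label{st}
\int_{A_j}\min\{1,|v/h-1|\}^2\,d\nu\le C[G].
\end{equation}
\end{prop}

We first deduce the three theorems from it. Two remarks on capacity will be used. First, by outer regularity and subadditivity, a set with finite Wiener sum lies in an open set with finite Wiener sum.

Second, let $X\subset\{s\le|x|\le t\}$ be a relatively closed subset of $\Omega$ near $\omega$, and let $\eta>0$. Then there is a Lipschitz function $\varphi$, vanishing outside $\Omega(s/2,2t)$, such that
\begin{equation}\label{phi}
0\le\varphi\le1,\qquad\varphi=1\mbox{ on }X,\qquad[\varphi h]\le CW(X)+\eta.
\end{equation}
Indeed, the part $X_\delta=X\cap\{d\le\delta\}$ is handled by $(1-\mathrm{dist}(x,X_\delta)/\delta)_+$, at a cost that tends to $0$ with $\delta$. The rest of $X$ is covered by finitely many compact sets $X_i\subset X\cap B_i$. For each we take an almost minimizer $\varphi_i$ of $\capp(X_i,2B_i)$ and use $\min\{1,(2\varphi_i-1)_+\}$, noting that $|\{\varphi_i>1/2\}|\lesssim d_i^{\,p}\int|\nabla\varphi_i|^p$. The maximum of all these functions satisfies \eqref{phi}.

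In cases (M) and (M$_\infty$), $h$ is bounded outside each neighbourhood of $\omega$, and $H_jr_j\to\infty$ (see the Appendix). Consequently,
\begin{equation}\label{less}
\mbox{if }u\le\tfrac32h+C\mbox{ on half of every }A_j,\mbox{ then }u<2h\mbox{ somewhere.}
\end{equation}

\noindent{\it Proof of Theorem \ref{wien}.} Suppose that $u\ge h$ on $E$, but $u<h$ somewhere. By comparison, $u\ge\mu(r)h$ outside the neighbourhood of $\omega$ bounded by $S_r$. Hence $m\le\inf_\Omega u/h<1$. Theorem \ref{lim} gives
\begin{equation}\label{level}
W(\{u\ge\lambda h\})<\infty\qquad\mbox{for }m<\lambda<1,
\end{equation}
and in particular $W(E)<\infty$.

Conversely, let $W(E)<\infty$, and let $O\supset E$ be open with $W(O)<\infty$. Take a neighbourhood $N'$ of $\omega$, much smaller than $N_0$, for which $W(O\cap N')$ is small. Exhaust $O\cap N'$ by increasing finite unions $X_k$ of closed balls, and let $\varphi_k$ be given by \eqref{phi}. Exhaust $N_0$ by increasing annuli $T_k\supset\{\varphi_k>0\}$.

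Let $v_k$ be the function in Proposition \ref{stab} for $U=T_k\setminus X_k$, $G=\varphi_kh$ and $\sigma=1$. Then $h\le v_k\le2h$, and $v_k=2h$ on $X_k$. So $v_k$ is $p$-superharmonic in $T_k$ by the pasting lemma, and the $v_k$ increase by comparison. Their limit $v$ is $p$-superharmonic in $N_0$ and equals $2h$ on $O\cap N'$. By \eqref{st}, $v\le3h/2$ on half of each $A_j$.

Put $u=\min\{v+\sup_{\Omega\setminus N'}h,\,2h\}$ in $N_0$, and $u=2h$ elsewhere. Then $u=2h$ outside $N'$, so $u$ is $p$-superharmonic in $\Omega$, and $u=2h$ on $E$. By \eqref{less}, $u/2$ violates (i).\fin

\noindent{\it Proof of Theorem \ref{beur}.} If $x\in E\cap B_i$, then $B_i\subset B(x,d(x)/2)\subset6B_i$. So the integral in (ii) converges if and only if
\begin{equation}\label{ser}
\sum_{x_i\in N_1,\ B_i\cap E\ne\emptyset}\frac{d_i^{\,n}}{|x_i|^n}<\infty.
\end{equation}
Suppose that $u$ violates (i). Then \eqref{level} holds. By the Harnack inequality and the interior gradient estimate, $|\nabla\log(u/h)|\lesssim1/d$. Hence each $B_i$ that meets $E$ contains a ball of radius $c(\lambda)d_i$ on which $u\ge\lambda h$. So \eqref{level} implies \eqref{ser}.

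Conversely, assume \eqref{ser}. Let $S_R$ bound $N_0$, and fix $j_1$ with $A_{j_1}'\subset N_0$. Enumerate the balls $B_i$ that meet $E\cap N'$, where $N'$ is a neighbourhood of $\omega$ far beyond $A_{j_1}'$. If $N'$ is small, their contribution to \eqref{ser} is small, and in particular $d_i\ll|x_i|$. Let $z_i\in\partial\Omega$ be nearest to $x_i$, and set
$$
G_k(x)=C_1\max_{i\le k}\,h(x_i)\big(1-|x-z_i|/d_i\big)_+.
$$
(If there are no such balls, $G_k=0$.) Then $[G_k]\lesssim(1+C_1^p)\sum_id_i^{\,n}|x_i|^{-n}$.

Let $\Omega_k$ increase to $\Omega$, where $\Omega_k$ is obtained by removing a closed neighbourhood of $\omega$ disjoint from the balls $B(z_i,4d_i)$, $i\le k$. Let $u_k$ and $v_k$ be $p$-harmonic in $\Omega_k$ and in $\Omega_k\cap N_0$ respectively, with boundary values $h+G_k$. Then $h\le u_k\le u_{k+1}$.

For $i\le k$ we have $u_k\ge C_1h(x_i)/2$ on $\partial\Omega\cap B(z_i,d_i/2)$. The boundary H\"older estimate and the Harnack inequality give $u_k\ge2h$ in $B_i$, if $C_1$ is a large constant independent of $N'$. We fix such a $C_1$, and then take $N'$ so small that \eqref{st} gives $v_k\le3h/2$ on half of each $A_j$.

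It remains to bound $u_k$. The Harnack and Carleson estimates \cite{AKSZ} give $v_k\le C$ on $S'=S_{r_{j_1}}$. Let $M_k=\sup_{S_R}u_k$. By comparison, $u_k\le v_k+M_k$ in $\Omega_k\cap N_0$. On the side of $S'$ away from $\omega$, $u_k$ vanishes on $\partial\Omega$. Compare it there with a multiple of a fixed solution whose continuous boundary data lie in $[0,1]$, equal $1$ on $S'$, and vanish outside a small neighbourhood of $S'$. By the strong maximum principle, there is $\vartheta<1$ independent of $k$ such that
$$
M_k\le\vartheta\sup_{S'}u_k\le\vartheta(C+M_k).
$$
So $M_k$ is bounded, and $u=\lim u_k+\sup_{\Omega\setminus N'}h$ is $p$-harmonic in $\Omega$. It satisfies $u\ge2h$ on $E$, and $u\le3h/2+C$ on half of each $A_j$. By \eqref{less}, $u/2$ violates (i).\fin

\noindent{\it Proof of Theorem \ref{hopf}.} Choose $h$ as in (R), so that $h\asymp d$.

(b) The extension of $u$ by zero is $p$-subharmonic near $0$, after modification on a set of capacity zero. Radial barriers at the exterior balls of $\Omega$ give $u\le Ch$ near $0$. If $\limsup_{x\to0}u/h>0$, Theorem \ref{lim}(b) implies $W(\Omega\setminus D)<\infty$. So $u=o(d)$.

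(a) We may assume that $u$ is bounded. The set $(\Omega\setminus D)\cup\{d\le|x|^2\}$ is relatively closed in $\Omega$ and has finite Wiener sum. So it has a relatively closed neighbourhood $X$ with $W(X)<\infty$. The closure $Y$ of $\Omega\setminus X$ lies in $D\cup\{0\}$.

Fix a small $R$, and then $c>0$ such that $u>ch$ on the compact set $Y\cap\{|x|=R\}$. For $0<r<R$ let $X_r=X\cap\{r\le|x|\le R\}$, with $\varphi$ as in \eqref{phi}. Apply Proposition \ref{stab} with $U=\Omega(r/4,4R)\setminus X_r$, $G=\varphi h$ and $\sigma=-1$. Then $0\le v\le h$ and $v=0$ on $X_r$. Moreover $v\ge h/2$ on each $A_j$ outside a set of $\nu$-measure at most $\varepsilon(R)$, where $\varepsilon(R)\to0$ as $R\to0$.

The set $\Omega(r,R)\setminus X$ is compactly contained in $D$. Since $h\lesssim r$ on $S_r$, the comparison principle gives $u\ge cv-Cr$ in this set, with $C$ independent of $r$. Letting $r\to0$, we obtain
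$$
\nu\big(A_j\setminus\{x\in D:u\ge ch/2\}\big)\le\varepsilon(R)\qquad\mbox{for all large }j.
$$
For $R$ small, this proves the first assertion. For the second, choose a small $\kappa>0$ with $B(te,4\kappa t)\subset D$ for small $t$. If $R$ is small enough, $u\ge c't$ on half of $B(te,\kappa t)$. The interior weak Harnack inequality then gives $u(te)\ge c''t$.\fin

\noindent{\it Proof of Proposition \ref{stab}.} We take $N_0$ so small that Lemma \ref{ref} holds on all the annuli used below. For $0\le t\le1$, let $v_t$ be the solution with data $h+\sigma tG$. By comparison, $w=\sigma(v_t-h)\ge0$ and $|v_t-v_{t'}|\le|t-t'|\sup G$.

A small structural constant $\varepsilon>0$ will be fixed in Step 2. Let $z_1=|\exp(\sigma\varepsilon)-1|$, and
$$
\Gamma(z)=\frac\sigma\varepsilon\log\big(1+\sigma\min\{z,z_1\}\big),\qquad f=f_t=\Gamma(w/h).
$$
Thus $0\le f\le1$, and $v_t=h\exp(\sigma\varepsilon f)$ where $f<1$. We define $b,\cE,P$ with $y=\sigma\varepsilon f$.

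Call $\theta$ \emph{admissible} if it is bounded, $h\theta\in W^{1,p}$, and $\theta=0$ quasieverywhere on $\{f=1\}\cup(\Omega\setminus U)$. Then $h\theta$ and $h\theta\exp((1-p)y)$ belong to $W_0^{1,p}(U)$, by \cite[Theorem 4.5]{HKM}. So \eqref{id} gives
\begin{equation}\label{eq}
\int h\,b\cdot\nabla\theta=\int\theta P.
\end{equation}

The quantity
$$
\mathcal D(t)=\max_j\int_{A_j'}f_t^2\,d\nu
$$
is continuous in $t$, as only finitely many $j$ contribute, and $\mathcal D(0)=0$. We will find a structural constant $\delta_1>0$ such that
\begin{equation}\label{boot}
\mathcal D(t)\le\delta_1\quad\Longrightarrow\quad\mathcal D(t)\le C[G].
\end{equation}
If $C\delta_0<\delta_1$, continuity then gives $\mathcal D(1)\le C[G]$, which implies \eqref{st}. So assume that $\mathcal D(t)\le\delta_1$.\medskip

\noindent{\it Step 1. The region where $w/h$ is not small.} Set
$$
w_1=w-\tfrac{z_1}2h,\qquad G_1=(tG-\tfrac{z_1}2h)_+,\qquad V=(w_1-G_1)_+\in W_0^{1,p}(U).
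$$
The function $\sigma w_1$ is the difference of $v_t$ and $(1+\sigma z_1/2)h$, which are both $p$-harmonic in $U$. Test the difference of their equations with $\chi^qV$, where $\chi$ is a radial cut-off between $A_j$ and $A_j'$. On $\{V>0\}$ we have $\nabla V=\nabla w_1-\nabla G_1$. So \eqref{alg} and \eqref{psi} give
\begin{equation}\label{cac}
\int_{A_j}\Psi\Big(\frac{|\nabla V|}{H_j}\Big)d\nu\lesssim\int_{A_j'}\Psi\Big(\frac{|\nabla G_1|}{H_j}\Big)d\nu+\int_{A_j'}\Psi\Big(\frac V{H_jr_j}\Big)d\nu.
\end{equation}

Since $f\ge1/4$ where $V>0$, the function $g=\Psi(V/H_jr_j)$ is nonzero on a part of $A_j'$ of measure at most $C\delta_1r_j^n$. The H\"older inequality and the Sobolev inequality in $W^{1,1}(A_j')$ give $\int g\lesssim\delta_1^{1/n}\int(g+r_j|\nabla g|)$. Also $\Psi'(s)s'\lesssim\Psi(s)+\Psi(s')$. Hence, for small $\delta_1$,
\begin{equation}\label{sob}
\int_{A_j'}\Psi\Big(\frac V{H_jr_j}\Big)d\nu\lesssim\delta_1^{1/n}\int_{A_j'}\Psi\Big(\frac{|\nabla V|}{H_j}\Big)d\nu.
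\end{equation}
We insert this into \eqref{cac} and sum over $j$. All the sums are finite, so for small $\delta_1$ we can absorb the last term and get $\int\Psi(|\nabla V|/|\xi|)\,d\nu\lesssim[G]$.

The pointwise Hardy inequality \cite{Haj} gives $\chi V\lesssim d\,\mathcal M|\nabla(\chi V)|$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By \eqref{psi} and $p_0>1$, this operator satisfies $\int\Psi(\mathcal Mg)\lesssim\int\Psi(|g|)$. Using \eqref{sob} again and summing over $j$, we find $\int\Psi(V/h)\,d\nu\lesssim[G]$.

For $s\in\{t,1\}$ put $\phi_s=\Gamma((sG+2V)/h)$. As $\Gamma$ is Lipschitz, vanishes at $0$ and is constant beyond $z_1$, the two bounds for $V$ give
\begin{equation}\label{comp}
\int\Psi(\phi_s+d|\nabla\phi_s|)\,d\nu\le C(\varepsilon)[G].
\end{equation}
Since $V=(w-\max\{tG,z_1h/2\})_+$, the inequality $w\ge z_1h$ implies $tG+2V\ge z_1h$. Thus $\phi_t=\phi_1=1$ on $\{f=1\}$. Outside $U$ we have $\phi_t=f$, and either $f=0$ or $\phi_1=1$.\medskip

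\noindent{\it Step 2. The energy of $f$.} The function $\theta=\tau(f-\phi_t)$ is admissible, and \eqref{eq} reads
$$
\frac\sigma\varepsilon\int\tau\,b\cdot\zeta=\int\theta P-\int fh\,b\cdot\nabla\tau+\int h\,b\cdot\nabla(\tau\phi_t).
$$
By \eqref{tau}, $\int h^2\cA\nabla\tau\cdot\nabla f^2=0$. There is no boundary term here, because $f$ vanishes outside an annulus and $h=0$ on $\partial\Omega$. So \eqref{lin} and \eqref{alg} give
$$
\frac1\varepsilon\int\tau\cE\le C\int\tau\cE+C\int\Psi(\phi_t+d|\nabla\phi_t|)\,d\nu,
$$
with $C$ independent of $\varepsilon$ and $\delta_1$. We now fix $\varepsilon\le1/(2C)$. By \eqref{comp},
\begin{equation}\label{en}
\int\Psi(d|\nabla f|)\,d\nu\asymp\int\tau\cE\lesssim[G].
\end{equation}

\noindent{\it Step 3. The means of $f$.} Fix a smooth function $\Phi$ with $\Phi(s)=s$ for $s\le1$, $\Phi''<0$ in $(1,2)$, and $\Phi$ constant for $s\ge2$. Put
$$
\eta_j=\Phi(Q_j\tau)/Q_j,\qquad\rho_j=-\dv(h^2\cA\nabla\eta_j)=-Q_j\Phi''(Q_j\tau)\,h^2\cA\nabla\tau\cdot\nabla\tau.
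$$
By Lemma \ref{ref}, $0\le\rho_j\lesssim|x|^{-n}$, $\rho_j\not\equiv0$, and $\rho_j$ vanishes outside $A_j(\Lambda)$ for a fixed $\Lambda\ge4$. The gradient of $\eta_j-\eta_{j+1}$ vanishes outside an annulus. So the divergence theorem shows that $\int\rho_j$ is a positive constant independent of $j$.

Use the admissible function $\theta=\eta_j(1-\phi_1)\min\{1,f/\delta\}$ in \eqref{eq}, and multiply by $\sigma$. The term in which the last factor is differentiated is nonnegative, because $\sigma b\cdot\nabla f\ge0$. We drop it and let $\delta\to0$. As $b=0$ a.e.\ on $\{f=0\}$ and $\eta_j\le\tau$, we get
$$
\sigma\int h\,b\cdot\nabla\eta_j\le C\int\tau\cE+\int h|b||\nabla(\eta_j\phi_1)|\lesssim[G],
$$
by \eqref{alg}, \eqref{comp} and \eqref{en}. Then \eqref{lin} and \eqref{en} give
$$
\int f\rho_j=\int h^2\cA\nabla f\cdot\nabla\eta_j\lesssim[G].
$$
By Chebyshev's inequality and $\rho_j\lesssim r_j^{-n}$, we have $f\le C[G]$ on a subset of $A_j(\Lambda)$ of measure at least $cr_j^n$. Apply Lemma \ref{poi} to $(f-C[G])_+$ and use \eqref{en}. This gives
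$$
\int_{A_j'}f^2\,d\nu\lesssim[G]+[G]^2
$$
for every $j$. Taking $\delta_0\le1$, we have proved \eqref{boot} and the proposition.\fin

\section{Appendix}

We prove the two lemmas stated at the start of Section 2. The first proof uses only \eqref{h}.\medskip

\noindent{\it Proof of Lemma \ref{wh}.} Suppose that $\varphi\in C^2$ touches $w$ from below at $x$. Then $\psi=\varphi+\lambda h$ touches $u$ from below. Now $p$-superharmonic functions are viscosity supersolutions of the normalized $p$-Laplace equation \cite{JLM}, \cite{KMP}. So there is a unit vector $e$, equal to $\nabla\psi/|\nabla\psi|$ if $\nabla\psi(x)\ne0$, such that $\Delta\psi+(p-2)\psi_{ee}\le0$ at $x$.

For $\lambda\ne0$, the function $h$ satisfies the corresponding equality with $e'=\lambda\nabla h/|\lambda\nabla h|$, and $|\lambda\nabla h||e-e'|\le2|\nabla\varphi|$. By \eqref{h}, for every $\lambda$ we get
$$
\Delta\varphi+(p-2)\varphi_{ee}\le C|\nabla\varphi|/r_j.
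$$
After rescaling, $w$ is therefore a nonnegative viscosity supersolution of a Pucci inequality with bounded drift.

Half of the set where $w\ge th$ lies in $\{d\ge\kappa r_j\}$, for a small $\kappa=\kappa(\Lambda,\alpha)$. The Krylov--Safonov weak Harnack inequality along a chain of balls gives $w\ge ctH_jr_j$ in $A_j(3\Lambda/2)\cap\{d\ge\kappa r_j\}$. The Hopf barrier in interior tangent balls then gives $w\ge ctH_jd$ in $A_j(\Lambda)$.\fin

\noindent{\it Proof of Lemma \ref{ref}.} The assertions on $h$ are trivial in case (M$_\infty$). In case (R) they follow from the boundary $C^{1,\alpha}$ estimate \cite{Li}, the Hopf lemma in smooth domains and the Schauder estimates. The ratios $Q_{j+1}/Q_j$ tend to $2^n$ and $2^{-n}$ respectively.

For case (M), recall from \cite{PV} that the half-space carries a positive $p$-harmonic function $K$, homogeneous of some degree $-\beta<0$, which vanishes on the boundary away from $0$. By Euler's identity and the Hopf lemma, $\nabla K\neq0$ up to the boundary, so $K$ satisfies \eqref{h}. Moreover $p(\beta+1)\ne n$. Otherwise $\int_{r<|x|<1}|\nabla K|^p$ would be a positive multiple of $\log(1/r)$, while the Caccioppoli inequality would bound it independently of $r$.

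By the estimates in \cite{AKSZ} and \cite{Li}, subsequences of $h(r_jx)/h(r_je_n)$ converge in $C^1$, up to the boundary and locally away from $0$. Any limit $g$ is positive and $p$-harmonic in the half-space, and vanishes on the boundary away from $0$. It is bounded in $\{|x|\ge1\}$ by the maximum principle, and hence tends to $0$ at infinity by the boundary oscillation estimate.

By comparison, the infimum and supremum of $g/K$ on $S_r$ tend to its global infimum $m_-$ and supremum $m_+$ as $r\to0$. By the boundary Harnack principle, $m_+<\infty$. Lemma \ref{wh}, applied to $g-m_-K$ and $m_+K-g$, shows that $g/K$ tends in $\nu$-measure on $A_j$ to both $m_-$ and $m_+$. So $g$ is a multiple of $K$. Together with the Schauder estimates, this proves \eqref{h}. It also gives $H_{j+1}/H_j\to2^{\beta+1}$. Hence $H_jr_j\to\infty$ and $Q_{j+1}/Q_j\to2^{p(\beta+1)-n}\ne1$.\medskip

We now construct $\tau$. Let $L=\dv(\cA\nabla\,\cdot\,)$, so that $Lh=(p-1)\Delta_ph=0$. Consider the part of $\Omega$ between the spheres of radii $r_{j_0}$ and $r_J$. Call $\Sigma_0$ the sphere at which $Q_j$ is larger, and $\Sigma_1$ the other. Solve $Lk=0$ with $k=h$ on $\Sigma_1$ and $k=0$ on the rest of the boundary.

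Then $\tilde\tau=k/h$ satisfies $0<\tilde\tau<1$ and $\dv(h^2\cA\nabla\tilde\tau)=0$. Let $t_j=\inf_{A_j}\tilde\tau$ for $j_0+2\le j\le J-2$. The linear boundary Harnack principle and the Schauder estimates give $\tilde\tau\asymp t_j$ and $|\nabla\tilde\tau|\lesssim t_j/r_j$ in $A_j$.

The flux
$$
\Theta=\int h^2\cA\nabla\tilde\tau\cdot\nabla\psi
$$
is the same for all bounded $\psi$ with $h\nabla\psi\in L^2$, $\psi=0$ on $\Sigma_0$ and $\psi=1$ on $\Sigma_1$. A radial $\psi$ whose gradient is supported in $A_j$ gives $\Theta\lesssim Q_jt_j$. The choice $\psi=\min\{1,\tilde\tau/t_j\}$ gives
$$
\Theta=t_j\int h^2\cA\nabla\psi\cdot\nabla\psi.
$$
This $\psi$ rises from $0$ on $\Sigma_0$ to $1$ on $S_{r_j}$ along each ray in the cone $\{x_n>|x|/2\}$, where $d\asymp|x|$. By the Cauchy--Schwarz inequality, the last integral is at least $c\,(\sum_i1/Q_i)^{-1}$, the sum running over the scales between these two spheres. Since $Q_i$ varies geometrically, this is at least $cQ_j$.

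Thus $t_j/\Theta\asymp1/Q_j$, uniformly in $J$. A subsequence of $\tilde\tau/\Theta$ converges, as $J\to\infty$, to a function $\tau$ satisfying \eqref{tau}.\fin

\end{document}
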